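\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Universal limit linear series via the smooth locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short construction of the universal space of limit linear series
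over the stack of curves of compact type, first obtained by Lieblich and
Osserman. We attach an aspect to each point of the smooth locus rather than to
each component. This yields a moduli functor that involves no choices and makes
sense over any base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $\fg^r_d$ on a smooth projective curve is a line bundle of degree $d$ with an
$(r+1)$-dimensional space of sections. Suppose that the curve degenerates to one
of \emph{compact type}, that is, to a nodal curve whose dual graph is a tree.
Eisenbud and Harris \cite{EH} showed that the $\fg^r_d$ then breaks into a
\emph{limit linear series}: one $\fg^r_d$ for each irreducible component, called
its \emph{aspect}, subject to conditions at the nodes. This description
presupposes a list of the components. There is no such list for a real curve
with conjugate components, or for a family whose monodromy permutes the
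components of a fiber. In particular there is none for the universal curve,
although computations on the moduli space of curves such as Khosla's \cite{Kh}
call for a universal space of limit linear series.

Osserman \cite{Os} recast the conditions at the nodes as determinantal
conditions, and so obtained proper moduli spaces for a restricted class of
families. Murray and Osserman \cite{MO} proved flatness when the dimension is
the expected one. Lieblich and Osserman then constructed the universal space
\cite[Theorem 1.2 and Corollary 3.2.8]{LO}, and our purpose is to give a simpler
proof of their theorem.

Let $\fM$ be the stack over $\ZZ$ of all curves of compact type of genus $g$.
The statement below passes by pullback to the open substacks of semistable or
stable curves, and to any other ground scheme.

\begin{thm}[Lieblich--Osserman]\label{thm:main}
For all $g,r,d$ there is a morphism $\cG^r_d\to\fM$, proper and representable by
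algebraic spaces, with the following properties.
\begin{enumerate}
\item Its fiber over a curve $C$ is the scheme $G^r_d(C)$ of linear series if
$C$ is smooth, and of limit linear series if $C$ is nodal.
\item Its pullback to the base of a consistent smoothing family $X/B$ is
naturally isomorphic to the limit linear series space $G^r_d(X/B)$.
\end{enumerate}
\end{thm}

The spaces in (1) and (2) are those of \cite{LO}, and are recalled in
\S\ref{sec:compare}.

The proof in \cite{LO}, which is the only earlier one we know, has three stages.
A functor is first defined on a special class of families over regular bases,
using several auxiliary choices. It is then shown to be independent of the
choices, compatible with the base changes that preserve the class, and
representable. Finally, a descent formalism for sheaves given on a subcategory
of a site extends it to all families, without describing the extended functor
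directly.

We avoid the special families, the choices, and the descent formalism by
changing the index set. The components of the fibers need not be defined over
the base, but the smooth locus always is, and each smooth point lies on exactly
one component. So we define a limit linear series to be a \emph{morphism from
the smooth locus to the space of ordinary linear series}, subject to
determinantal conditions. Compatibility with base change is then a tautology.
The determinantal conditions force the morphism to be constant along each
component, so \'etale locally it is determined by finitely many values. This
gives representability and properness, together with a description of the
functor of points of $\cG^r_d$ over an arbitrary base.

Several ingredients are borrowed. The determinantal conditions, and the local
model inside a product of Grassmannians, come from \cite{Os} and \cite{LO}. The
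fact that these conditions identify two aspects of equal multidegree underlies
\cite[Proposition 3.2.1]{LO}. Twisting by boundary divisors on a versal family
is a standard device in the study of the Abel--Jacobi section; see Marcus and
Wise \cite[\S4.1]{MW}. What we add is Definition \ref{def:lls}, and the short
route from it to the theorem. A different, logarithmic, moduli problem is being
developed by Battistella, Carocci and Wise; see the introduction of \cite{BCW}.

In \S\ref{sec:twist} we explain how to twist line bundles over any base, and in
\S\ref{sec:lls} we construct $\cG^r_d$ and prove that it is proper. These two
sections use no earlier results on limit linear series. In \S\ref{sec:compare}
we match our functor with the earlier definition, which completes the proof.

\subsection*{Conventions}
A \emph{family} $X/B$ is a flat, proper, finitely presented morphism
$\pi\colon X\to B$, from an algebraic space to a scheme, whose geometric fibers
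are curves of compact type of genus $g$. We write $X^{\sm}$ for the smooth locus
of $\pi$. The words ``locally'' and ``near $b$'' refer to the \'etale topology
on the base. We use three standard facts.
\begin{enumerate}
\item[(A)] The stack $\fM$ is algebraic and smooth over $\ZZ$, and the smooth
curves are dense in it. The singular locus of a family is finite and unramified
over the base. In the \'etale topology on $X$, a node has the form $xy=t$ with
$t\in\cO_B$. See \cite[\S1]{DM} and \cite{St}.
\item[(B)] The line bundles of degree $0$ on all components of all geometric
fibers form an open subgroup $\Pic^0_{X/B}$ of the Picard sheaf $\Pic_{X/B}$,
and it is an abelian scheme over $B$. If $\pi$ has a section, then
$\Pic_{X/B}(T)=\Pic(X_T)/\Pic(T)$. See \cite[\S\S8.1, 9.2, 9.4]{BLR}.
\item[(C)] For each line bundle $L$ on $X$ there is a finitely presented
$\cO_B$-module $Q(L)$, compatible with base change, such that
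$\Hom(Q(L),N)=H^0(X,L\otimes\pi^*N)$ naturally in $L$ and in the quasicoherent
module $N$. See \cite[\S7.7]{EGA}.
\end{enumerate}
A \emph{multidegree} on $X/B$ is an assignment of integers to the components of
the geometric fibers which is locally given by the degrees of a line bundle. By
(B), two multidegrees that agree on one fiber agree on nearby fibers.

Locally there are sections $\sigma_1,\dots,\sigma_m$ of $X^{\sm}$ that meet
every component of every geometric fiber: choose them for one fiber, and use
that ampleness of $\cO(\sum\sigma_j)$ is an open condition. We call these a
\emph{full set of sections}.

\section{A twisting lemma}\label{sec:twist}

In this section we construct the maps that change the multidegree of a line
bundle. On a versal family they are given by divisors, and in general we pull
them back from there.

A node of a geometric fiber separates it into two connected subcurves, its
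\emph{sides}. These spread out as follows. By (A), the singular locus of a
family $X/B$ is locally a finite disjoint union of closed subschemes $Z$, each
mapping isomorphically onto a subscheme $\Delta=V(t)$ of $B$, with $X$ of the
form $xy=t$ along $Z$. Separating the two branches of $\pi^{-1}(\Delta)$ along
$Z$ gives a flat proper curve over $\Delta$ whose geometric fibers are reduced
and have two connected components. Its Stein factorization is an \'etale double
cover of $\Delta$. After localizing again we therefore have
\[
\pi^{-1}(\Delta)=Y\cup Y^c,\qquad Y\cap Y^c=Z,
\]
where $Y$ and $Y^c$ are flat over $\Delta$, and are given along $Z$ by $x=0$ and
$y=0$.

We call a family with such a decomposition \emph{split}, and we call the
subschemes $Y$ and $Y^c$ its \emph{sides}. For a geometric point $b$, the
nonempty fibers $Y_b$ are the sides of $X_b$, each occurring once. We allow $Z$
to be empty or disconnected, so a splitting pulls back to a splitting under any
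base change. Near $b$, a side $Y$ is determined by $Y_b$, whatever the
splitting. Indeed, $Z$ and then $Y$ were obtained as open and closed parts of
proper $B$-spaces, and two such parts with the same fiber at $b$ agree near $b$.

A family is \emph{versal} if its base is smooth over $\fM$. In a split versal
family each $t$ is a nonzerodivisor, by (A). Hence $Y$ is an effective Cartier
divisor, with equation $x$ along $Z$, equation $t$ off $Y^c$, and equation $1$
off $Y$. Moreover, $Y+Y^c$ is the divisor of $t$.

A \emph{chart} for a family $X/B$ is a presentation of it as a pullback of a
split versal family. Charts exist locally. A chart splits $X/B$, and pulling
back the divisors just described gives, for each side $Y$, a line bundle $\cO^Y$
with a section $s_Y$ whose zero scheme is $Y$. The equations above show that
$\cO^Y\otimes\cO^{Y^c}\cong\cO_X$, and that
\begin{equation}\label{eq:restrict}
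(\cO^Y,s_Y)|_{Y^c}\cong(\cO_{Y^c}(Z),1),\qquad
(\cO^Y,s_Y)|_{Y}\cong(\cO_{Y}(-Z),0).
\end{equation}

\begin{defn}\label{def:twist}
A homomorphism $L\to L'$ of line bundles on $X$ is a \emph{twisting map} if
locally, in some chart, it has the form
\[
L\xrightarrow{\ \prod_Y s_Y^{m_Y}\ }L\otimes\bigotimes_Y(\cO^Y)^{\otimes m_Y}
\cong L',
\]
where $\min(m_Y,m_{Y^c})=0$ for every side $Y$. We say that $L'$ is a
\emph{twist} of $L$ if a twisting map $L\to L'$ exists locally.
\end{defn}

Charts pull back to charts, so twisting maps are preserved by every base change.

\begin{lem}\label{lem:twist}
Being a twist is an equivalence relation. Given a line bundle $L$ and a
multidegree $w$ of the same total degree, there is locally a twisting map
$L\to L_w$ whose target has multidegree $w$. It is locally unique up to an
isomorphism of the target.
\end{lem}

In particular, a twisting map between two given line bundles is locally unique
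up to a unit of $\pi_*\cO_X=\cO_B$, and it is an isomorphism if their
multidegrees agree.

\begin{proof}
We work near a geometric point $b$, and first show that the isomorphism class of
$(\cO^Y,s_Y)$ depends only on $Y_b$. If $Y_b$ is empty, the pair is
$(\cO_X,1)$. Otherwise, take two charts, with bases $W_1$ and $W_2$. They give a
map from $B$ to $W=W_1\times_{\fM}W_2$, which is smooth over both factors. The
two sides with fiber $Y_b$ pull back to Cartier divisors on the curve over $W$.
These divisors are sides with the same fiber at the image of $b$, so they
coincide near that point. Pulling back to $B$ proves the claim.

We may therefore use a single chart. As $\cO^{Y^c}$ is inverse to $\cO^Y$, the
twists of $L$ are locally its tensor products with the elements of the group
generated by the $\cO^Y$. This gives the first assertion.

Suppose $Y_b\ne\emptyset$. By \eqref{eq:restrict}, tensoring with $\cO^Y$ moves
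one unit of degree across the node from $Y_b$ to $Y^c_b$, and leaves the degrees
on all other sides of $X_b$ unchanged. Since the dual graph is a tree, a
multidegree on $X_b$ is determined by its total degree and its degrees on the
sides. So the target in Definition \ref{def:twist} has multidegree $w$ at $b$,
or equivalently near $b$, exactly when
\[
m_Y=\max\bigl(0,\ \deg L|_{Y_b}-w(Y_b)\bigr)
\quad\text{whenever } Y_b\neq\emptyset .
\]
The remaining $s_Y$ are invertible near $b$. This proves existence and
uniqueness.
\end{proof}

\section{Universal limit linear series}\label{sec:lls}

We now define the moduli functor for an arbitrary family $X/B$, and then show
that it is representable and proper.

\subsection{Definitions}\label{sec:defs}

A \emph{linear series} on $X/B$ is a pair $(L,V)$, where $L$ is a line bundle of
total degree $d$ and $V\subseteq\pi_*L$ is a subbundle of rank $r+1$. This means
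that $V$ is locally free of that rank, and that $V_T\to\pi_*(L_T)$ is injective
for every $T\to B$. By (C), it amounts to a locally free quotient
$Q(L)\to V^\vee$. We write $V^\perp$ for the kernel of this quotient. It is
locally a direct summand, so its formation commutes with base change.

Let $\cS$ be the \'etale sheaf on $B$-schemes associated to the presheaf of
isomorphism classes of linear series, and let $\cS_w\subseteq\cS$ be the part of
multidegree $w$. Suppose that $\pi$ has a section. By (B), and because scalars
preserve subbundles, $\cS(T)$ is then the set of linear series on $X_T$ up to
isomorphism and tensoring with line bundles from $T$. Suppose further that $w$
is the multidegree of a line bundle $M$, and let $P$ be a Poincar\'e bundle for
$\Pic^0_{X/B}$. Then $\cS_w$ is the Grassmannian of rank $r+1$ quotients of
$Q(P\otimes M)$ over $\Pic^0_{X/B}$. Thus every $\cS_w$ is locally a proper
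$B$-scheme.

Given linear series $(L_1,V_1),\dots,(L_n,V_n)$ and twisting maps $L\to L_i$, we
use the induced maps $Q(L_i)\to Q(L)$ to form
\[
R(L)=\coker\Bigl(\bigoplus_i V_i^\perp\longrightarrow Q(L)\Bigr).
\]
This quotient of $Q(L)$ commutes with base change. It does not depend on the
twisting maps, by Lemma \ref{lem:twist}, so it is defined whenever $L$ is a
twist of every $L_i$. After any base change, its dual is the kernel of
\begin{equation}\label{eq:kernel}
\pi_*L\longrightarrow\bigoplus_i(\pi_*L_i)/V_i .
\end{equation}

For a module with $e$ generators, the Fitting ideal $\Fitt_r$ is generated by
the minors of size $e-r$ of the matrix of relations. It commutes with base
change, and it can only grow on passing to a quotient module. The ideal
$\Fitt_rR(L)$ cuts out the locus where the kernel of \eqref{eq:kernel} has
dimension at least $r+1$.

\begin{defn}\label{def:linked}
Linear series $(L_1,V_1),\dots,(L_n,V_n)$, with $n\ge1$, are \emph{linked} if
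the $L_i$ are twists of one another, and $\Fitt_rR(L)=0$ for every $T\to B$ and
every twist $L$ of their pullbacks to $X_T$.
\end{defn}

This condition is local on $B$ and is preserved by base change. In particular,
it makes sense for sections of $\cS$.

\begin{defn}\label{def:lls}
A \emph{limit linear series} on $X/B$ is a $B$-morphism
$\ell\colon X^{\sm}\to\cS$ such that, for every $B$-scheme $T$,
\begin{enumerate}
\item $\ell(p)$ has the multidegree of $\cO(dp)$ for all $p\in X^{\sm}(T)$;
\item $\ell(p_1),\dots,\ell(p_n)$ are linked for all $n\geq 1$ and all
$p_1,\dots,p_n\in X^{\sm}(T)$.
\end{enumerate}
We let $\cG^r_d$ be the fibered category of families equipped with a limit
linear series.
\end{defn}

By definition, $\cG^r_d\times_{\fM}B$ is the functor $\cG^r_d(X/B)$ that sends
$T$ to the set of limit linear series on $X_T/T$. It is an \'etale sheaf,
because morphisms of sheaves glue and both conditions are local.

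\subsection{Representability}

We need three properties of linked series.

\begin{lem}\label{lem:linked}
Let $\ell_1,\dots,\ell_n\in\cS(B)$.
\begin{enumerate}
\item If the $\ell_i$ are linked, then so is any nonempty finite list drawn from
them, with repetitions allowed.
\item If the $\ell_i$ are linked, then any two of the same multidegree are
equal.
\item There is a closed subscheme of $B$ through which a morphism $T\to B$
factors if and only if the pullbacks of the $\ell_i$ to $T$ are linked.
\end{enumerate}
\end{lem}

\begin{proof}
All three statements are local, so we may write $\ell_i=(L_i,V_i)$.

(1) Reordering or repeating series does not change $R(L)$. Omitting some of them
replaces $R(L)$ by a module that surjects onto it, whose Fitting ideal is
contained in $\Fitt_rR(L)=0$.

(2) By (1) and Lemma \ref{lem:twist}, we may assume that $n=2$ and
$L_1=L_2=L$. Then $R(L)$ is the cokernel of $V_2^\perp\to V_1^\vee$. As
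$V_1^\vee$ is locally free of rank $r+1$, the ideal $\Fitt_rR(L)$ is generated
by the $1\times1$ minors of this map. So the map is zero, which says that
$V_2^\perp\subseteq V_1^\perp$. By symmetry, $V_1=V_2$.

(3) Locally, let $L_i'$ be the twist of $L_1$ with the multidegree of $L_i$. By
Lemma \ref{lem:twist}, $L_i$ becomes a twist of $L_1$ over $T$ exactly when
$L'_i\otimes L_i^{-1}$ vanishes in $\Pic^0_{X/B}(T)$. This is a closed
condition, since $\Pic^0_{X/B}$ is separated. We may thus assume that the $L_i$
are twists of one another, and also that there is a full set of sections
$\sigma_1,\dots,\sigma_m$.

For $a\in\ZZ^m$ with sum $d$, let $L_a$ be the twist of $L_1$ with the
multidegree of $\cO(\sum a_j\sigma_j)$. It exists locally and is locally unique,
so the ideals $\Fitt_rR(L_a)$ glue to a quasicoherent ideal
$I_a\subseteq\cO_B$. These multidegrees exhaust those of total degree $d$ on any
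geometric fiber. Hence every twist of $L_1$ over any $T$ is locally the pullback
of some $L_a$, and the required subscheme is defined by $\sum_aI_a$.
\end{proof}

For a multidegree $w$, let $U_w\subseteq X^{\sm}$ be the locus of points $p$
such that $\cO(dp)$ has multidegree $w$ on the fiber through $p$. It is open by
(B). Adopting a term from \cite{LO}, we call multidegrees $w_1,\dots,w_n$
\emph{sufficient} if the $U_{w_i}$ cover $X^{\sm}$ and each of them surjects
onto $B$.

\begin{prop}\label{prop:finite}
If $w_1,\dots,w_n$ are sufficient, then $\cG^r_d(X/B)$ is isomorphic to the
subsheaf of linked tuples in $\cS_{w_1}\times_B\dots\times_B\cS_{w_n}$. A tuple
$(\ell_i)$ corresponds to the morphism $\ell$ that is constant on $U_{w_i}$ with
value $\ell_i$.
\end{prop}

\begin{proof}
Sufficiency is preserved by base change, so it is enough to consider
$B$-points. Write $U_i=U_{w_i}$.

Let $(\ell_i)$ be a linked tuple. Over $U_i\cap U_j$, the pullbacks of $\ell_i$
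and $\ell_j$ have the same multidegree, so they are equal by Lemma
\ref{lem:linked}(2). The constant morphisms therefore glue to a morphism
$\ell\colon X^{\sm}\to\cS$, which satisfies the first condition of Definition
\ref{def:lls}. Any $T$-point of $X^{\sm}$ lies, locally on $T$, in one of the
$U_i$. So the second condition follows from Lemma \ref{lem:linked}(1).

Conversely, let $\ell$ be a limit linear series. The smooth surjection
$U_i\to B$ locally has a section $p_i$. For any $p\in U_i(T)$, the series
$\ell(p)$ and $\ell(p_i)_T$ are linked and have the same multidegree, so they
are equal. Hence $\ell_i=\ell(p_i)$ does not depend on $p_i$ and is defined over
all of $B$, and $\ell$ is constant on $U_i$ with this value. The tuple
$(\ell_i)$ is linked by Definition \ref{def:lls}(2), and the two constructions
are inverse to each other.
\end{proof}

\begin{cor}\label{cor:proper}
For every family $X/B$, the sheaf $\cG^r_d(X/B)$ is a proper algebraic space
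over $B$. If $X/B$ is smooth, it is the classical space of linear series.
\end{cor}

\begin{proof}
Locally there is a full set of sections $\sigma_j$, and the multidegrees of the
$\cO(d\sigma_j)$ are then sufficient. By Proposition \ref{prop:finite} and Lemma
\ref{lem:linked}(3), $\cG^r_d(X/B)$ is locally a closed subscheme of a product
of proper $B$-schemes. A sheaf that becomes a proper scheme over an \'etale
cover of $B$ is a proper algebraic space over $B$.

If $X/B$ is smooth, there is only one multidegree of total degree $d$, and it is
sufficient by itself. For a series $(L,V)$, every twist of $L$ is locally
isomorphic to $L$, and $\Fitt_rR(L)=\Fitt_rV^\vee=0$. So Proposition
\ref{prop:finite} gives $\cG^r_d(X/B)=\cS$.
\end{proof}

\section{Comparison over smoothing families}\label{sec:compare}

It remains to identify the nodal fibers, with their scheme structures, and the
pullbacks to consistent smoothing families. We first recall the definition of
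$G^r_d(X/B)$ from \cite[\S3.1]{LO}, where $d>0$. Of the notion of a consistent
smoothing family we need only the following data, out of which that definition
is built.

\begin{itemize}
\item The base $B$ is regular, and we may take it to be connected. The family
has a section, and is split by the connected components $Z$ of its singular
locus. Each image $\Delta$ is either a regular divisor or all of $B$.
\item Each side $Y$ has a line bundle $N^Y$, inverse to $N^{Y^c}$, with a
section $u_Y$ whose zero scheme is $Y$. If $\Delta\ne B$, then $N^Y=\cO_X(Y)$.
If $\Delta=B$, then $N^Y$ is glued from $\cO_Y(-Z)$ and $\cO_{Y^c}(Z)$.
\item One considers the multidegrees $w$ obtained by prescribing a degree $w(Y)$
on each side, with $w(Y)+w(Y^c)=d$. Tensoring a line bundle $L$ of one such
multidegree with the $N^Y$ gives a line bundle $L_w$ of each of them. There are
maps $L_w\to L_{w'}$, given by multiplication by
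$\prod_Yu_Y^{\max(0,\,w(Y)-w'(Y))}$.
\item A sufficient collection $w_1,\dots,w_n$ of these multidegrees is chosen.
Its existence is the meaning of ``consistent.''
\end{itemize}

A $T$-point of $G^r_d(X/B)$ consists of a line bundle $L$ of multidegree $w_1$
on $X_T$ and subbundles $V_i\subseteq\pi_*L_{w_i}$ of rank $r+1$, up to
isomorphism and tensoring with line bundles from $T$. For each $w$, the
$(r+1)$st vanishing locus of
\begin{equation}\label{eq:old}
\pi_*L_w\longrightarrow\bigoplus_i(\pi_*L_{w_i})/V_i
\end{equation}
is required to be all of $T$. To form this locus \cite[Appendix B]{Os}, one
locally replaces \eqref{eq:old} by a map $A\colon E\to E'$ of vector bundles
having the same kernel, naturally under all base changes. The locus is cut out
by the minors of $A$ of size $\rk E-r$.

\begin{prop}\label{prop:compare}
For a consistent smoothing family, there is an isomorphism
$G^r_d(X/B)\cong\cG^r_d(X/B)$ which sends $(L,(V_i))$ to the morphism with value
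$(L_{w_i},V_i)$ on $U_{w_i}$.
\end{prop}

\begin{proof}
Near any point of $B$, choose a chart. Its sides agree there with the given
ones, and we claim that $(N^Y,u_Y)\cong(\cO^Y,s_Y)$. If $\Delta\neq B$, both
sections cut out the Cartier divisor $Y$, which proves the claim. If $\Delta=B$,
the pairs are isomorphic on $Y$ and on $Y^c$ by \eqref{eq:restrict}. Both
sections vanish on $Y$, so we may rescale the isomorphism on $Y$ by a unit from
$B\cong Z$ to make the two isomorphisms agree on $Z$. They then glue. It follows
that the maps $L_w\to L_{w'}$ are twisting maps.

Next, $\coker(A^\vee)$ and $R(L_w)$ have the same dual, naturally under all base
changes, namely the kernel of \eqref{eq:old}. They are therefore isomorphic, by
Yoneda's lemma, and the ideal of the vanishing locus is $\Fitt_rR(L_w)$. Every
multidegree of total degree $d$ on a geometric fiber is induced by some $w$. So,
by Lemma \ref{lem:twist}, every twist of $L$ over a $T$-scheme is locally a
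pullback of some $L_w$. The conditions defining $G^r_d(X/B)$ thus say exactly
that the series $(L_{w_i},V_i)$ are linked.

Finally, since $\pi$ has a section, any linked tuple in $\prod_i\cS_{w_i}(T)$ is
represented by series $(L_i,V_i)$ on $X_T$, each unique up to isomorphism and a
line bundle from $T$. Put $L=L_1$. By Lemma \ref{lem:twist}, $L_i$ differs from
$L_{w_i}$ by a line bundle from $T$, so $V_i$ determines a subbundle of
$\pi_*L_{w_i}$. Hence $G^r_d(X/B)$ is the sheaf of linked tuples, and
Proposition \ref{prop:finite} applies.
\end{proof}

This isomorphism is natural. Indeed, the identifications that \cite{LO} makes
under base change or a change of auxiliary data only pull back, adjoin or
discard aspects $(L_{w_i},V_i)$, and our formula respects these operations.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:proper} shows that $\cG^r_d\to\fM$ is representable and
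proper, and identifies the fibers over smooth curves. Proposition
\ref{prop:compare} is assertion (2). If $C$ is a singular curve whose nodes and
components are all defined over its ground field $k$, then $C/k$ is a consistent
smoothing family, so the fiber over $C$ is $G^r_d(C)$. In general, $G^r_d(C)$ is
obtained by Galois descent from this case. Our isomorphism is natural, hence
Galois equivariant, and (1) follows.
\end{proof}

\begin{rem}
Let $C$ be a real curve of compact type with exactly two geometric components,
exchanged by conjugation. A real limit linear series on $C$ is one linear series
on $C_{\mathbf C}$, of multidegree $(d,0)$, which is linked to its own
conjugate. This follows from Proposition \ref{prop:finite} and the sheaf
property.
\end{rem}

\begin{rem}
The applications to real curves in \cite[\S4]{LO} also use a dimension bound and
the flatness theorem of \cite{MO}. These are separate from Theorem
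\ref{thm:main}, and we have not reproved them. They are local on the base, so by
Proposition \ref{prop:compare} they apply to the spaces constructed here.
\end{rem}

\begin{thebibliography}{BCW26}

\bibitem[BCW26]{BCW}
L. Battistella, F. Carocci and J. Wise, \emph{Vector bundles on Olsson fans},
arXiv:2602.05685.

\bibitem[BLR90]{BLR}
S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models},
Springer, 1990.

\bibitem[DM69]{DM}
P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of
given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[EH86]{EH}
D. Eisenbud and J. Harris, \emph{Limit linear series: basic theory},
Invent. Math. \textbf{85} (1986), 337--371.

\bibitem[Gro63]{EGA}
A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde
partie}, Publ. Math. IH\'ES \textbf{17} (1963).

\bibitem[Kho07]{Kh}
D. Khosla, \emph{Tautological classes on moduli spaces of curves with linear
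series and a push-forward formula when $\rho=0$}, arXiv:0704.1340.

\bibitem[LO17]{LO}
M. Lieblich and B. Osserman, \emph{Universal limit linear series and descent of
moduli spaces}, arXiv:1708.00451.

\bibitem[MW13]{MW}
S. Marcus and J. Wise, \emph{Stable maps to rational curves and the relative
Jacobian}, arXiv:1310.5981.

\bibitem[MO16]{MO}
J. Murray and B. Osserman, \emph{Linked determinantal loci and limit linear
series}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2399--2410.

\bibitem[Oss14]{Os}
B. Osserman, \emph{Limit linear series moduli stacks in higher rank},
arXiv:1405.2937.

\bibitem[Stacks]{St}
The Stacks Project Authors, \emph{The Stacks Project}, chapters ``Algebraic
Curves'' and ``Moduli of Curves,'' \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
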